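\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}

\title[Fusions of powers of Johnson schemes via closed sets]
{Fusions of tensor powers of Johnson schemes via closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eberhard and Muzychuk~\cite{EM} proved that, for large $m$, every primitive
fusion of the $d$th tensor power of the Johnson scheme $\cJ(m,k)$ is a Cameron
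sandwich or a Hamming sandwich. This note gives a short self-contained proof.
One crude count shows that a fusion induces a closure operator on a set of $kd$
points, and the theorem is read off from the smallest nonempty closed sets.
The proof does not use the formula for the structure constants of $\cJ(m,k)$,
and it applies as soon as $m>(4k)^{kd}+2k$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about an association scheme is to decide which of its relations
can be merged so that the result is still a scheme. For background on schemes
see \cite{BI} or the first section of \cite{E}.

Schemes in this note are symmetric. As in \cite{E,EM}, the notation $\X\le\Y$
means that each relation of the scheme $\Y$ is a union of relations of the
scheme $\X$, and $\Y$ is then called a \emph{fusion} of $\X$. A scheme is
\emph{primitive} if each of its nondiagonal relations is a connected graph.

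Write $\cT_m$ for the trivial scheme on $m$ points, $\cH(d,m)$ for the Hamming
scheme on words of length $d$ over $m$ letters, and $\cJ(m,k)$ for the Johnson
scheme on the $k$-subsets of an $m$-set. Exponents on schemes indicate tensor
powers. Merging the relations of $\cJ(m,k)^d$ that differ by a permutation of
the $d$ coordinates gives the \emph{Cameron scheme} $\cC(m,k,d)$.

Our purpose is to give a simpler proof of the following theorem of Eberhard and
Muzychuk~\cite{EM}. In their statement the lower bound on $m$ is an unspecified
function of $k$ and $d$.

\begin{theorem}\label{main-thm}
Let $k,d\ge1$, let $m>(4k)^{kd}+2k$, and put $M=\binom mk$. If $\X$ is a
primitive fusion of $\cJ(m,k)^d$ then, after reordering the coordinates, either
\begin{enumerate}
\item $\cJ(m,k)^d\le\X\le\cC(m,k,d)$, or
\item $\cT_{M^e}^{d/e}\le\X\le\cH(d/e,M^e)$ for some divisor $e$ of $d$.
\end{enumerate}
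\end{theorem}

The schemes in (1) and (2) are the \emph{Cameron sandwiches} and \emph{Hamming
sandwiches} of Eberhard~\cite{E}, who used nonschurian Hamming sandwiches to
refute a conjecture of Babai. When $k=1$, alternative (1) is the case $e=1$ of
alternative (2), and the theorem takes the following form.

\begin{cor}
For $m\ge4^d+3$, each primitive fusion of $\cT_m^d$ lies, after reordering the
coordinates, between $\cT_{m^e}^{d/e}$ and $\cH(d/e,m^e)$ for some divisor $e$
of $d$.
\end{cor}

We have not tried to optimize the bound on $m$, and far better bounds are known
in two special cases. Muzychuk showed that there are no nontrivial fusions of
$\cH(d,m)$ when $m>4$ \cite{M-hamming}, and none of $\cJ(m,k)$ when $m\ge3k+4$
\cite{M-johnson}. Uchida~\cite{U} lowered the second bound to $3k-1$. The
problem for $\cJ(m,k)$ originates in the work of Kalu\v znin and Klin~\cite{KK}
on maximal subgroups of symmetric groups.

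In our proof the relations of $\X$ color the subsets of a set of $kd$ points,
and the largest sets of each color are called closed. The main point
(Proposition~\ref{closure}) is that they deserve the name: every set has a
least closed superset, and this superset has the same color. If $\X$ is
primitive, the smallest nonempty closed sets then form a partition of the $kd$
points. We get (1) if its parts are singletons and (2) otherwise.

\begin{remark}
Two ideas are taken from \cite[Section~3]{EM}. One is that, for large $m$, the
number of common neighbors of two vertices in a given color is governed by the
largest sets of that color. The other is to apply primitivity to a minimal
color. Proposition~\ref{closure} also has precursors there: the domination of
each member of a basic set by a unique member of maximal weight, and the
comparison of two counts in the last paragraph.

The simplification comes from the closure operator, for which the qualitative
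Lemma~\ref{count} is enough. It lets us drop the formula for the structure
constants of $\cJ(m,k)$, the two lemmas of \cite{EM} on their degrees and
leading terms, the passage to polynomial identities in $m$, the resulting
binomial identities with the weight dichotomy derived from them, and the
partial order on basic sets. We also include a short proof of a fact that is
used without proof in \cite{EM}, namely that a scheme having the Cameron graph
as a relation refines $\cC(m,k,d)$. For coherent closures of Cartesian products
of graphs in general, see \cite{CGGP}.
\end{remark}

\section{Notation}

Let $\Omega$ be the union of disjoint $m$-sets $\Omega_1,\dots,\Omega_d$. For
$A\subseteq\Omega$ put $A_i=A\cap\Omega_i$, and call $(|A_1|,\dots,|A_d|)$ the
\emph{type} of $A$. A \emph{vertex} is a set of type $(k,\dots,k)$. The type of
a pair of vertices $(x,y)$ is the common type of $x\setminus y$ and
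$y\setminus x$. Thus $\cJ(m,k)^d$ classifies pairs by their type, and
$\cC(m,k,d)$ by their type up to the order of its entries.

If the $d$ coordinates are split into groups of size $e$, a vertex becomes a
word of length $d/e$ over $M^e$ letters. Then $\cT_{M^e}^{d/e}$ classifies
pairs by the set of positions in which the two words differ, and
$\cH(d/e,M^e)$ by the number of these positions.

We call the relations of a scheme $\X$ its \emph{colors}. By \emph{coherence}
we mean the defining property of a scheme: for any colors $R$ and $S$, the
number of $z$ with $(x,z)\in R$ and $(z,y)\in S$ depends only on the color of
$(x,y)$. By induction the same holds for the number of walks of a given length
from $x$ to $y$ in the graph $R$. So the color of $(x,y)$ determines the
distance from $x$ to $y$ in $R$.

\section{Proof}

Let $\X$ be any fusion of $\cJ(m,k)^d$. Put $n=m-2k$ and assume that
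$n>(4k)^{kd}$.

Fix a vertex $u$, and give each subset $A\subseteq u$ the color of the pairs
that have the same type as $A$. Every color occurs, and only the empty set
receives the diagonal color. Call $B\subseteq u$ \emph{closed} if no subset of
$u$ of the same color has more elements than $B$. Let $\cF_R(A)$ be the family
of closed sets of color $R$ that contain $A$.

\begin{lemma}\label{count}
Let $R$ be any color. If $A,A'\subseteq u$ have the same color and
$\cF_R(A)\subseteq\cF_R(A')$, then $\cF_R(A)=\cF_R(A')$.
\end{lemma}

\begin{proof}
Let $w\le kd$ be the size of the closed sets of color $R$. Fix a set
$W\supseteq u$ of type $(2k,\dots,2k)$, and choose a vertex $v\subseteq W$ with
$u\setminus v=A$. Let $p(A)$ be the number of vertices $x$ with
$(u,x),(x,v)\in R$. If $(u,x)\in R$ then $B=u\setminus x$ has color $R$, so
\[
    |x\setminus W|\le|x\setminus u|=|B|\le w.
\]
Equality holds throughout if and only if $B$ is closed and
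$x\cap W=u\setminus B$. In that case $x\cap v=u\setminus(A\cup B)$, so $(x,v)$
has the color of $A\cup B$. As $B$ is closed, this color is $R$ if and only if
$A\subseteq B$. Hence
\[
    p(A)=\sum_{B\in\cF_R(A)}N(B)+r(A),
    \qquad
    N(B)=\prod_{i=1}^d\binom{n}{|B_i|},
\]
where $N(B)$ counts the vertices $x$ with $x\cap W=u\setminus B$, and $r(A)$ is
the contribution of the vertices with $|x\setminus W|<w$. There are at most
$4^{kd}$ choices for $x\cap W$, and each determines the type of $x\setminus W$.
Since $(n/k)^b\le\binom nb\le n^b$ for $0\le b\le k$, we get
\[
    0\le r(A)\le4^{kd}n^{w-1}<(n/k)^w\le N(B)
\]
for every closed set $B$ of color $R$. The same applies to $A'$. A strict
inclusion $\cF_R(A)\subsetneq\cF_R(A')$ would therefore give $p(A)<p(A')$,
whereas $p(A)=p(A')$ by coherence.
\end{proof}

\begin{prop}\label{closure}
Every $A\subseteq u$ lies in a closed set $\overline A$ of the same color as
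$A$, and every closed set containing $A$ contains $\overline A$.
\end{prop}

\begin{proof}
Let $R$ be the color of $A$, and let $A'$ be a closed set of color $R$. Since
$\cF_R(A')$ is nonempty, Lemma~\ref{count} shows that $\cF_R(A)$ is nonempty.
Take $\overline A\in\cF_R(A)$. For every color $S$ we have
$\cF_S(\overline A)\subseteq\cF_S(A)$, and the lemma again gives equality.
\end{proof}

We call $\overline A$ the \emph{closure} of $A$. Primitivity has played no part
so far.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Suppose that $\X$ is primitive. Since $u$ is closed, we can choose a nonempty
closed set of least possible size $s$. Let $R$ be its color, and call the
closed sets of color $R$ \emph{atoms}. They all have size $s$.

If $A$ is a nonempty subset of an atom $Q$ then $\overline A\subseteq Q$, so
$\overline A=Q$ by the choice of $s$. By Proposition~\ref{closure} this has two
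consequences:
\begin{enumerate}
\item[(a)] the sets of color $R$ are precisely the nonempty subsets of atoms;
\item[(b)] a closed set that meets an atom contains it.
\end{enumerate}
By (b), distinct atoms are disjoint. Each $u_i$ meets an atom, since otherwise
(a) would give $x_i=y_i$ for all $(x,y)\in R$, and $R$ would be disconnected.
Permuting the points within $u_i$ preserves types, so it takes atoms to atoms.
Hence the atoms partition $u$, and by (b) every closed set is a union of atoms.
Two sets that meet the same atoms therefore have the same closure, and so
\begin{enumerate}
\item[(c)] the color of a set depends only on which atoms it meets.
\end{enumerate}

\smallskip
\emph{Case $s>1$.}
If an atom $Q$ contained one point of $u_i$ and missed another, transposing
these points would produce a different atom sharing $s-1>0$ points with $Q$.
So each atom is a union of $e=s/k$ of the sets $u_i$, and the atoms split the
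coordinates into groups of size $e$. Regard vertices accordingly as words of
length $d/e$. If $A\subseteq u$ has the type of $(x,y)$, then the atoms that
meet $A$ correspond to the positions in which $x$ and $y$ differ. Thus (c) says
that $\cT_{M^e}^{d/e}\le\X$, and (a) says that $R$ is the Hamming graph. Color
determines distance in $R$, so $\X\le\cH(d/e,M^e)$.

\smallskip
\emph{Case $s=1$.}
By (a), $R$ is the \emph{Cameron graph} $\{(x,y):|x\setminus y|=1\}$, in which
the distance from $x$ to $y$ is $|x\setminus y|$. Let $(x,y)$ have type
$(a_1,\dots,a_d)$. The neighbors $z$ of $y$ that are closer to $x$ are obtained
by exchanging a point of $y_i\setminus x_i$ for a point of $x_i\setminus y_i$,
for some $i$. Their number is
\[
    q(x,y)=a_1^2+\dots+a_d^2.
\]
Since color determines distance, coherence shows that color determines $q$.
Each of the $a_i^2$ exchanges in coordinate $i$ lowers $a_i$ by one, so it
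gives $q(x,y)-q(x,z)=2a_i-1$. Hence for $t\ge1$ the number of these $z$ with
$q(x,y)-q(x,z)=2t-1$ is
\[
    t^2\,|\{i:a_i=t\}|.
\]
By coherence this number, too, depends only on the color of $(x,y)$. So the
color determines $(a_1,\dots,a_d)$ up to order, which means that
$\X\le\cC(m,k,d)$.
\end{proof}

\begin{thebibliography}{CGGP24}

\bibitem[BI84]{BI}
E.~Bannai and T.~Ito,
\emph{Algebraic combinatorics I: Association schemes},
Benjamin/Cummings, Menlo Park, CA, 1984.

\bibitem[CGGP24]{CGGP}
J.~Cai, J.~Guo, A.~L. Gavrilyuk, and I.~Ponomarenko,
\emph{Cartesian products of graphs and their coherent configurations},
2024, arXiv:2411.02689.

\bibitem[E22]{E}
S.~Eberhard,
\emph{Hamming sandwiches},
2022, arXiv:2203.03687.

\bibitem[EM23]{EM}
S.~Eberhard and M.~Muzychuk,
\emph{Fusions of tensor powers of Johnson schemes},
Algebr. Comb. \textbf{6} (2023), no.~2, 533--538; arXiv:2205.11403.

\bibitem[KK72]{KK}
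L.~A. Kalu\v znin and M.~H. Klin,
\emph{On some maximal subgroups of the symmetric and alternating groups},
Mat. Sb. \textbf{87} (1972), 91--121.

\bibitem[M92a]{M-hamming}
M.~Muzychuk,
\emph{Subschemes of Hamming association schemes $H(n,q)$, $q\ge4$},
Acta Appl. Math. \textbf{29} (1992), 119--128.

\bibitem[M92b]{M-johnson}
M.~Muzychuk,
\emph{Subschemes of the Johnson scheme},
European J. Combin. \textbf{13} (1992), 187--193.

\bibitem[U92]{U}
D.~Uchida,
\emph{On the subschemes of the Johnson scheme},
Mem. Fac. Sci. Kyushu Univ. Ser.~A \textbf{46} (1992), 85--92.

\end{thebibliography}

\end{document}
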